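\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm}

\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Universality in complex Wishart ensembles:\\ a short proof in the 2 cut case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider complex Wishart matrices whose covariance matrix has two
distinct eigenvalues, each with multiplicity proportional to the
dimension. Mo determined when the limiting spectrum consists of two
intervals. In that case he showed, by a $3\times3$ Riemann-Hilbert
analysis, that the correlation kernel converges to the sine kernel in
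the bulk and to the Airy kernel at the four edges. We give a short
proof of these results and of the Tracy-Widom law for the largest
eigenvalue. The kernel is written as a double integral whose contours
may cross freely. The phase is concave on one contour and convex on
the other, and the edges are treated by translating the contours used
in the bulk. Both limits then follow from dominated convergence.
\end{abstract}

\section{Introduction}

Fix $0<c,\beta<1$ and $a>0$ with $a\neq1$. We study the eigenvalues
$y_1>\dots>y_N$ of the complex Wishart matrix
\[
B_N=\frac1M\Sigma_N^{1/2}X^\dagger X\Sigma_N^{1/2}.
\]
Here $X$ is of size $M\times N$ with independent standard complex
Gaussian entries, and the Hermitian matrix $\Sigma_N$ has the
eigenvalues $1$ and $a$ with multiplicities $N_0$ and $N_1$, where
$N_0+N_1=N$. Put
\[
p_0=1,\quad p_1=1/a,\qquad c_0=c(1-\beta),\quad c_1=c\beta .
\]
Sums and products over $j$ always run over $j=0,1$. We let
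$M\to\infty$ with $cM-N=O(1)$ and $\beta N-N_1=O(1)$, that is,
\begin{equation}\label{eq:lim}
N_j=c_jM+O(1).
\end{equation}

The global behavior of the eigenvalues is governed by the function
\begin{equation}\label{eq:z}
z(\xi)=-\frac1\xi+\sum_j\frac{c_j}{\xi+p_j}.
\end{equation}
By the Marchenko-Pastur theorem \cite{MP,S95}, the empirical
distribution of the $y_i$ converges almost surely to a probability
measure $F$ with the following property. For $w$ in the upper half
plane $\mathbb C^+$, the Stieltjes transform
$m(w)=\int(x-w)^{-1}d\underline F(x)$ of
$\underline F=(1-c)\delta_0+cF$ is the unique solution
$\xi\in\mathbb C^+$ of $z(\xi)=w$.

For $x\neq0$, the equation $z(\xi)=x$ is equivalent to the cubic
\begin{equation}\label{eq:cubic}
\begin{gathered}
\xi^3+\alpha_2\xi^2+\alpha_1\xi+\alpha_0=0,\\
\alpha_2=\frac{(1+a)x+a(1-c)}{ax},\quad
\alpha_1=\frac{x+1-c_0+a(1-c_1)}{ax},\quad \alpha_0=\frac1{ax}.
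\end{gathered}
\end{equation}
The critical points of $z$ are the roots of the quartic
\begin{equation}\label{eq:quartic}
\begin{split}
\xi^2(1+\xi)^2(1+a\xi)^2z'(\xi)&=a^2(1-c)\xi^4
+2\big(a^2(1-c_1)+a(1-c_0)\big)\xi^3\\
&\quad+\big(1-c_0+a^2(1-c_1)+4a\big)\xi^2+2(1+a)\xi+1,
\end{split}
\end{equation}
whose discriminant we call $\Delta$. The four theorems below are due
to Mo \cite{Mo}; our purpose is to give them a simpler proof.

\begin{theorem}\label{thm:cuts}
The support of $F$ is a union of two disjoint intervals when
$\Delta>0$, and is a single interval otherwise.
\end{theorem}

\begin{theorem}\label{thm:density}
Let $\Delta>0$. Then (\ref{eq:quartic}) has four real roots
$\gamma_1<\dots<\gamma_4$, the numbers $\lambda_k=z(\gamma_k)$ satisfy
$0<\lambda_1<\dots<\lambda_4$, and $F$ has support
$[\lambda_1,\lambda_2]\cup[\lambda_3,\lambda_4]$. On this set
$c\,dF=\rho(x)\,dx$, where
\begin{equation}\label{eq:rho}
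\begin{gathered}
\rho=\frac{\sqrt3}{2\pi}\left[\Big(\frac{r+\sqrt H}2\Big)^{1/3}
-\Big(\frac{r-\sqrt H}2\Big)^{1/3}\right],\\
r=\frac{9\alpha_1\alpha_2-2\alpha_2^3-27\alpha_0}{27},\qquad
H=-\frac{(1-a)^2}{27a^4x^4}\prod_{k=1}^4(x-\lambda_k),
\end{gathered}
\end{equation}
and the cube roots are real. As $x\to\lambda_k$ within the support,
\begin{equation}\label{eq:rhok}
\rho(x)=\frac{\rho_k}\pi|x-\lambda_k|^{1/2}+O(|x-\lambda_k|),\qquad
\rho_k=\Big|\frac{z''(\gamma_k)}2\Big|^{-1/2}.
\end{equation}
\end{theorem}

We turn to the local statistics. Consider the $N$-dimensional spaces
\[
U=\operatorname{span}\{x^l:\ M-N\le l<M\},\qquad
V=\operatorname{span}\{x^le^{-Mp_jx}:\ 0\le l<N_j,\ j=0,1\}.
\]
It is classical that the joint density of the $y_i$ is proportional to
$\det[f_l(y_i)]\det[g_l(y_i)]$ for bases $(f_l)$ of $U$ and $(g_l)$ of
$V$; see \cite[Sections 1 and 3]{BK}. Hence \cite{Bor} the $n$-point
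correlation function is $\det[K(x_i,x_l)]_{i,l=1}^n$, where $K$ is the
unique element of $U\otimes V$ such that
\begin{equation}\label{eq:repro}
\int_0^\infty g(x)K(x,y)\,dx=g(y),\qquad g\in V.
\end{equation}

We will see that for $x$ in the support of $F$ the cubic
(\ref{eq:cubic}) has exactly one simple real root. This root continues
analytically to a neighborhood of the support, and therefore so does
the mean of the other two roots. Let $\theta$ be a primitive of this
mean, and set
\begin{equation}\label{eq:khat}
\hat K(x,y)=e^{M(\theta(x)-\theta(y))}K(x,y).
\end{equation}
This is the kernel $\hat K_{M,N}$ of \cite{Mo}: in the notation used
there, $K=(x/y)^{(M-N)/2}K_{M,N}$ and
$2\theta=\theta_{1,+}+\theta_{j,+}$. It gives the same correlation
functions as $K$. The main result is the following.

\begin{theorem}\label{thm:main}
Let $\Delta>0$. If
$x_0\in(\lambda_1,\lambda_2)\cup(\lambda_3,\lambda_4)$ and
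$\delta=1/(M\rho(x_0))$, then
\begin{equation}\label{eq:bulk}
\lim_{M\to\infty}\delta\,\hat K(x_0+\delta u,x_0+\delta v)
=\frac{\sin\pi(u-v)}{\pi(u-v)}.
\end{equation}
If $x_0=\lambda_k$ with $1\le k\le4$ and
$\delta=(-1)^k(M\rho_k)^{-2/3}$, then
\begin{equation}\label{eq:edge}
\lim_{M\to\infty}|\delta|\,\hat K(x_0+\delta u,x_0+\delta v)
=\frac{\Ai(u)\Ai'(v)-\Ai'(u)\Ai(v)}{u-v}.
\end{equation}
Both limits are uniform for $u,v$ in compact subsets of $\mathbb R$,
including $u=v$.
\end{theorem}

\begin{theorem}\label{thm:TW}
Let $\Delta>0$. For every $\sigma\in\mathbb R$,
\[
\lim_{M\to\infty}\mathbb P\big((M\rho_4)^{2/3}(y_1-\lambda_4)<\sigma\big)
=\exp\Big(-\int_\sigma^\infty(t-\sigma)q(t)^2\,dt\Big),
\]
where $q''=tq+2q^3$ and $q(t)\sim\Ai(t)$ as $t\to+\infty$.
\end{theorem}

\begin{remark}
We have corrected three normalizations in the statements printed in
\cite{Mo}. First, $\rho$ is the density of $cF$ and not of $F$; this
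is what is computed there, and it is what the scale $M\rho$ requires.
Second, the constant in (\ref{eq:rho}) is $\sqrt3$ and not $3$. Third,
the sign $(-1)^k$ is needed in (\ref{eq:edge}), since without it the
limit at $\lambda_1$ and $\lambda_3$ is the mirror image of the Airy
kernel.
\end{remark}

The proof in \cite{Mo} is a Riemann-Hilbert analysis of multiple
Laguerre polynomials (see also \cite{LW}). The other closely related
proofs start from the double contour integral of Baik, Ben Arous and
P\'ech\'e \cite{BBP}, and they allow general covariance matrices,
which we do not attempt. El Karoui \cite{El} treated the largest
eigenvalue. Hachem, Hardy and Najim \cite{HHN} treated all regular
edges, with contours whose existence is deduced from the maximum
principle for subharmonic functions. Shcherbyna \cite{Sh} treated the
bulk. Her contours depend on $N$ and cross on the pole of the
integrand, so she extracts a residue and estimates the remaining
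singular integral.

We borrow from this literature as follows. The two contours of Section
\ref{se:stie}, and the sign of the phase on them in the bulk, are
those of \cite{Sh}, taken at the limiting values of the parameters.
Describing the first contour as a graph follows Biane's treatment of
the semicircular convolution \cite{Bi}; his curve, with local
modifications, was used in \cite{CP} at the edges of the deformed GUE.
Reading the support from the sign of $z'$ goes back to \cite{MP,SC}.
The integration by parts in Proposition \ref{pro:kernel} is that of
Bleher and Kuijlaars \cite{BK}, who used it to identify the double
integral with the Christoffel-Darboux formula.

The simplification comes from doing the asymptotics \emph{after} this
integration by parts. The pole has then disappeared, so there is no
residue or singular integral, and the relative position of the
contours does not matter. Stepping a distance of order $M^{-1/3}$ off
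a double saddle point, as in \cite{BBP}, can now be done by a rigid
translation of the bulk contours, in the same way at all four edges.
No separate edge contours, $N$-dependent saddle points or operator
estimates are needed. Apart from the Marchenko-Pastur theorem and the
determinantal structure recalled above, we use only Tracy and Widom's
evaluation of the Airy determinant \cite{TW}.

\section{Contour integrals and the correlation kernel}

Let $Q(\xi)=\prod_j(\xi+p_j)^{N_j}$ and $\Pi(\xi)=\xi^M/Q(\xi)$. The
divided difference of $z$ is
\[
D(\xi,\omega)=\frac{z(\xi)-z(\omega)}{\xi-\omega}
=\frac1{\xi\omega}-\sum_j\frac{c_j}{(\xi+p_j)(\omega+p_j)}.
\]
We write $z_N$ and $D_N$ for $z$ and $D$ with $c_j$ replaced by
$N_j/M$. Note that $\Pi'/\Pi=-Mz_N$.

\begin{proposition}\label{pro:kernel}
Let $\Gamma$ be any cycle winding once around each of $-p_0$ and
$-p_1$, and $\cC$ any cycle winding once around $0$. They may
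intersect. Then
\begin{equation}\label{eq:CD}
(x-y)K(x,y)=\frac M{4\pi^2}\oint_\Gamma\oint_\cC D_N(\xi,\omega)\,
e^{M(y\xi-x\omega)}\frac{\Pi(\xi)}{\Pi(\omega)}\,d\omega\,d\xi .
\end{equation}
\end{proposition}

\begin{proof}
The integrand has poles only at $\xi=-p_j$ and at $\omega=0$, so we
may take for $\Gamma$ and $\cC$ small circles around these points. We
first verify the formula of \cite{BBP}, which says that $K$ equals
\[
L(x,y)=\frac M{(2\pi i)^2}\oint_\Gamma\oint_\cC
e^{M(y\xi-x\omega)}\frac{\Pi(\xi)}{\Pi(\omega)}\,
\frac{d\omega\,d\xi}{\xi-\omega}.
\]
In $1/\Pi(\omega)=\omega^{-M}Q(\omega)$ we may replace $Q(\omega)$ by
$Q(\omega)-Q(\xi)$, because the extra term has no pole inside
$\Gamma$. Since $(Q(\omega)-Q(\xi))/(\xi-\omega)$ is a polynomial of
degree $N-1$ in $\omega$, taking residues shows that
$L\in U\otimes V$.

For $\nu$ inside $\Gamma$ we have
$M\int_0^\infty e^{M(\nu-\omega)x}dx=1/(\omega-\nu)$. We then evaluate
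the $\omega$ integral by its residues outside $\cC$, which lie at
$\omega=\xi$ and $\omega=\nu$. This gives
\[
\int_0^\infty e^{M\nu x}L(x,y)\,dx
=\frac1{2\pi i}\oint_\Gamma\frac{e^{My\xi}}{\xi-\nu}
\Big(1-\frac{\Pi(\xi)}{\Pi(\nu)}\Big)d\xi
=e^{M\nu y}+O\big((\nu+p_j)^{N_j}\big)
\]
as $\nu\to-p_j$. Comparing Taylor coefficients at $\nu=-p_j$ gives
(\ref{eq:repro}), so $L=K$.

Finally, apply $\partial_\xi+\partial_\omega$ to the integrand of $L$.
The result integrates to zero. This operator annihilates
$1/(\xi-\omega)$, so its effect is to multiply the integrand by
$M(y-x-z_N(\xi)+z_N(\omega))$. This proves (\ref{eq:CD}).
\end{proof}

\section{The Stieltjes transform and the two contours}\label{se:stie}

\subsection{The curve on which $z$ is real}

Write $\xi=s+it$ and define
\[
G(\xi)=D(\xi,\bar\xi)=\frac1{|\xi|^2}-\sum_j\frac{c_j}{|\xi+p_j|^2},
\]
with $G(-p_j)=-\infty$. On the real axis $G=z'$, and in general
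\begin{equation}\label{eq:zG}
z(\xi)=-\bar\xi\,G(\xi)+\sum_j\frac{c_jp_j}{|\xi+p_j|^2},
\qquad \im z(\xi)=t\,G(\xi).
\end{equation}
Let $J$ be the closure of $\{s<0:G(s)<0\}$.

\begin{lemma}\label{le:roots}
If $\Delta\le0$, then $J$ is a compact interval in $(-\infty,0)$. If
$\Delta>0$, the quartic has roots $\gamma_1<\dots<\gamma_4<0$ and
$J=[\gamma_1,\gamma_2]\cup[\gamma_3,\gamma_4]$. In that case each
interval contains one of the points $-p_j$, and
$b_k=z''(\gamma_k)/2$ is nonzero with sign $(-1)^k$.
\end{lemma}

\begin{proof}
With $\tau=-1/s$ we have $s^2z'(s)=1-\psi(\tau)$, where
$\psi(\tau)=\sum_jc_j(1-p_j\tau)^{-2}$. The function $\psi$ tends to
$+\infty$ at its two positive poles. It increases to the left of them,
with $\psi(0)=c<1$, and it decreases to $0$ to the right of them. So
$\psi=1$ has one simple positive root on each side. Between the poles
$\psi''>0$, so there it has two simple roots, one double root or no
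root. For the real quartic (\ref{eq:quartic}) these cases mean
$\Delta>0$, $\Delta=0$ and $\Delta<0$ respectively. The assertions
now follow from the sign of $1-\psi$.
\end{proof}

\begin{lemma}\label{le:curve}
There is a continuous function $h:(-\infty,0)\to[0,\infty)$ such that,
for $t>0$, $G(s+it)$ has the sign of $t-h(s)$. It is positive exactly
where $G(s)<0$. Put
\[
\mu(s)=s+ih(s),\qquad\lambda(s)=z(\mu(s)).
\]
Then $\lambda$ is an increasing homeomorphism of $(-\infty,0)$ onto
$(0,\infty)$. Except at the roots of the quartic, $\mu$ is analytic
and $\lambda'>0$.
\end{lemma}

\begin{proof}
At a zero of $G$, the Cauchy-Schwarz inequality gives
\[
|\xi|^{-4}=\Big(\sum_jc_j|\xi+p_j|^{-2}\Big)^2
\le c\sum_jc_j|\xi+p_j|^{-4}.
\]
Since $c<1$, at such a point
\begin{equation}\label{eq:CS}
\frac{\partial G}{\partial(t^2)}=\sum_j\frac{c_j}{|\xi+p_j|^4}
-\frac1{|\xi|^4}>0 .
\end{equation}
So for fixed $s$, the function $G$ has at most one zero in $t\ge0$,
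and it is negative below this zero and positive above it. Also $G>0$
for large $t$, again because $c<1$. Let $h(s)$ be the zero if there is
one, and $h(s)=0$ otherwise. For each $t>0$ the sets $\{h<t\}$ and
$\{h>t\}$ are open, so $h$ is continuous. The path $\mu$ avoids the
poles of $z$, so $\lambda$ is continuous, and it is real by
(\ref{eq:zG}).

Where $G(s)>0$ we have $\mu(s)=s$ and $\lambda'=G>0$. Where $G(s)<0$,
the function $h$ is analytic by (\ref{eq:CS}) and the implicit
function theorem. There the Cauchy-Riemann equations give
\[
\re z'(\mu)=\partial_t(tG)=t\,\partial_tG>0 .
\]
Taking real parts in $\mu'=\lambda'/z'(\mu)$ gives
$1=\lambda'\re(1/z'(\mu))$, so again $\lambda'>0$. Finally,
$\lambda(s)=z(s)$ outside $J$, and this tends to $0$ as $s\to-\infty$
and to $+\infty$ as $s\uparrow0$.
\end{proof}

When $\Delta>0$, we fix from now on the positively oriented contour
\[
\Gamma=\{\mu(s),\ \overline{\mu(s)}:\ s\in J\}.
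\]
Near $\gamma_k$ it is the zero set of $G$. As $G$ is even in $t$ and
$\partial_sG(\gamma_k)=2b_k\neq0$, it is there an analytic arc of the
form
\begin{equation}\label{eq:vertical}
\xi=\gamma_k+it+O(t^2).
\end{equation}
Thus $\Gamma$ consists of two smooth loops, one around each point
$-p_j$.

\subsection{The support and the density of eigenvalues}

\begin{proof}[Proof of Theorems \ref{thm:cuts} and \ref{thm:density}]
Let $s<0$ not be a root of the quartic. Then $z$ is invertible near
$\mu(s)$, and the local inverse sends $\lambda(s)+i\tau$ into
$\mathbb C^+$ for small $\tau>0$. This is obvious if $h(s)>0$, and
otherwise it follows from $z'(s)>0$. By uniqueness in the
Marchenko-Pastur theorem, $m(\lambda(s)+i0)=\mu(s)$. Being a root of
(\ref{eq:cubic}), $m$ is bounded near compact subsets of $(0,\infty)$.
By Stieltjes inversion, $\underline F$ therefore has on $(0,\infty)$
the density $\rho$ given by
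\begin{equation}\label{eq:rhoh}
\rho(\lambda(s))=h(s)/\pi .
\end{equation}
For large $T$, the point $w=z(iT)=i(1-c)/T+O(T^{-2})$ has $m(w)=iT$.
So $\underline F(\{0\})=\lim(-wm(w))=1-c$, and $F$ has no atom at $0$.
Hence the support of $F$ is $\lambda(J)$. Lemmas \ref{le:roots} and
\ref{le:curve} now give Theorem \ref{thm:cuts}, and also the ordering
of the points $\lambda_k=\lambda(\gamma_k)$.

Let $\Delta>0$. Multiply the cubic (\ref{eq:cubic}) by $ax$. Its
discriminant is then a polynomial in $x$ of degree four, with leading
coefficient $(1-a)^2$, that vanishes at each $\lambda_k$. So the
discriminant of (\ref{eq:cubic}) itself is $-27H$. By (\ref{eq:rhoh}),
$\pi\rho$ is the imaginary part of a root, and (\ref{eq:rho}) is
Cardano's formula. Finally, (\ref{eq:vertical}) gives
$\lambda(s)-\lambda_k=-b_kh^2+O(h^3)$ for $s\in J$ near $\gamma_k$,
which proves (\ref{eq:rhok}).
\end{proof}

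In the rest of the paper $\Delta>0$. For $s\in J$ the roots of the
cubic at $x=\lambda(s)$ are $\mu(s)$, $\overline{\mu(s)}$ and a third,
real root. The third root is simple even at the end points, because
$b_k\neq0$. This justifies the definition (\ref{eq:khat}) and shows
that
\begin{equation}\label{eq:theta}
\theta'(\lambda(s))=s,\qquad s\in J.
\end{equation}

\subsection{The phase on the contours}

Fix $s_0\in J$ and put $x_0=\lambda(s_0)$ and $\mu_0=\mu(s_0)$. We are
in the \emph{bulk} if $s_0$ is interior to $J$, and at an \emph{edge}
if $s_0=\mu_0=\gamma_k$. The phase
\[
\phi(\xi)=x_0\re\xi+\log|\xi|-\sum_jc_j\log|\xi+p_j|
\]
is locally the real part of a primitive of $x_0-z$. Our second contour
$\cC$ is the positively oriented circle $|\omega|=|\mu_0|$.

\begin{lemma}\label{le:phase}
Except at $\mu_0$ and $\bar\mu_0$, we have $\phi<\phi(\mu_0)$ on
$\Gamma$ and $\phi>\phi(\mu_0)$ on $\cC$. In the bulk, these extrema
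of $\phi$ along the two curves are nondegenerate.
\end{lemma}

\begin{proof}
By symmetry it suffices to consider the upper halves of the curves,
which we parametrize by the real part $s$. Since $\lambda$ is real and
$\re\mu'=1$, we have, except at the $\gamma_k$,
\[
\frac d{ds}\phi(\mu(s))=\re\big[(x_0-\lambda(s))\mu'(s)\big]
=x_0-\lambda(s).
\]
So $\phi(\mu(s))$ is strictly concave on $(-\infty,0)$, with its
maximum at $s_0$. In the bulk its second derivative there is
$-\lambda'(s_0)<0$. On $\cC$ we have
\[
\phi=x_0s+\log|\mu_0|-\frac12\sum_jc_j\log\big(|\mu_0|^2+2p_js+p_j^2\big),
\]
whose second derivative in $s$ is positive. The first derivative is
$x_0-\sum_jc_jp_j|\omega+p_j|^{-2}$. It vanishes at $\omega=\mu_0$ by
(\ref{eq:zG}), because $G(\mu_0)=0$.
\end{proof}

In the bulk, $\cC$ may happen to pass through a point $-p_j$. We then
indent it slightly there. Since $\phi\to+\infty$ at $-p_j$, Lemma
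\ref{le:phase} remains true.

\section{Saddle point analysis}

Below, $M$ is large, and $C$ and $\kappa$ denote positive constants
that do not depend on $M$. Let $E(\xi)=e^{Mx_0\xi}\Pi(\xi)$. By
(\ref{eq:lim}), on compact sets avoiding $0$, $-p_0$ and $-p_1$ we
have
\begin{equation}\label{eq:E}
C^{-1}\le|E|e^{-M\phi}\le C,\qquad
\frac{E'}E=M(x_0-z)+O(1),\qquad D_N=D+O(M^{-1}).
\end{equation}
We choose a scale $\epsilon$ and contours $\Gamma_M$, $\cC_M$ as
follows:
\[
\begin{array}{llll}
\text{in the bulk:}&\epsilon=M^{-1/2},&\Gamma_M=\Gamma,&\cC_M=\cC;\\[2pt]
\text{at the edge }\lambda_k:&\epsilon=(b_kM)^{-1/3},&
\Gamma_M=\Gamma-\epsilon,&\cC_M=\cC+\epsilon .
\end{array}
\]
At an edge $\epsilon$ is real and has sign $(-1)^k$. In both cases the
contours are admissible in Proposition \ref{pro:kernel}, and they stay
in a fixed compact set on which (\ref{eq:E}) holds. Let $\ell(\xi)$
denote the distance from $\xi$ to $\{\mu_0,\bar\mu_0\}$.

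\begin{lemma}\label{le:gauss}
For $\xi\in\Gamma_M$ and $\omega\in\cC_M$,
\[
\left|\frac{E(\xi)}{E(\mu_0)}\right|\le Ce^{-\kappa\ell(\xi)^2/\epsilon^2},
\qquad
\left|\frac{E(\mu_0)}{E(\omega)}\right|\le Ce^{-\kappa\ell(\omega)^2/\epsilon^2}.
\]
\end{lemma}

\begin{proof}
By (\ref{eq:E}) we may replace $|E|$ by $e^{M\phi}$. Outside any fixed
neighborhood of $\{\mu_0,\bar\mu_0\}$, Lemma \ref{le:phase} and
uniform continuity bound both ratios by $e^{-\kappa M}$. This is
enough, since $\ell$ is bounded and $\epsilon^{-2}=O(M)$. In the bulk,
the bounds near $\mu_0$ and $\bar\mu_0$ follow from the nondegeneracy
in Lemma \ref{le:phase}.

At an edge, both $\Gamma$ and $\cC$ have the form (\ref{eq:vertical})
near $\gamma_k$. For such a point $\xi$ and small real $\tau$, Taylor's
formula gives
\[
\partial_\tau\phi(\xi+\tau)=\re\big(x_0-z(\xi+\tau)\big)
=b_kt^2+O(|t|^3+\tau^2).
\]
Integrating from $0$ to $\mp\epsilon$ and using $Mb_k\epsilon^3=1$, we
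obtain
\[
M\phi(\xi\mp\epsilon)=M\phi(\xi)\mp\frac{t^2}{\epsilon^2}\big(1+O(t)\big)+O(1).
\]
Take the upper sign on $\Gamma$, where $\phi\le\phi(\mu_0)$, and the
lower sign on $\cC$, where $\phi\ge\phi(\mu_0)$. As
$\ell(\xi\mp\epsilon)^2\le C(t^2+\epsilon^2)$, both bounds follow for
small $|t|$.
\end{proof}

Integrating the second relation in (\ref{eq:E}) gives, locally
uniformly in $\zeta\in\mathbb C$,
\begin{equation}\label{eq:local}
\frac{E(\mu_0+\epsilon\zeta)}{E(\mu_0)}\longrightarrow
\begin{cases}
e^{-z'(\mu_0)\zeta^2/2}&\text{in the bulk},\\
e^{-\zeta^3/3}&\text{at an edge}.
\end{cases}
\end{equation}

\section{Universality of the correlation kernel}

\subsection{Proof of Theorem \ref{thm:main}}

Let $\delta$ be as in the theorem. At an edge we have
$M\delta=1/\epsilon$. In the bulk, (\ref{eq:rhoh}) gives
$M\delta(\mu_0-s_0)=i\pi$. Put $x=x_0+\delta u$, $y=x_0+\delta v$ and
\[
\cK_M(u,v)=|\delta|\,e^{Ms_0(x-y)}K(x,y).
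\]
By (\ref{eq:theta}), $\theta(x)-\theta(y)=s_0(x-y)+O(\delta^2)$ for
bounded $u,v$. Since $M\delta^2\to0$, it suffices to prove
(\ref{eq:bulk}) and (\ref{eq:edge}) for $\cK_M$. This is an entire
function of $u$ and $v$, and we let them range over a compact subset
of $\mathbb C$. By Proposition \ref{pro:kernel},
\begin{equation}\label{eq:I}
(u-v)\cK_M(u,v)=\frac{M\operatorname{sgn}\delta}{4\pi^2}
\oint_{\Gamma_M}\oint_{\cC_M}D_N(\xi,\omega)\frac{E(\xi)}{E(\omega)}\,
e^{M\delta[v(\xi-s_0)-u(\omega-s_0)]}\,d\omega\,d\xi .
\end{equation}

The last exponential is bounded in the bulk. At an edge its modulus is
at most $e^{C(\ell(\xi)+\ell(\omega))/|\epsilon|}$. In either case it
is absorbed by the Gaussians of Lemma \ref{le:gauss}. So, with an
error $O(Me^{-\kappa/\epsilon^2})$, we may restrict both variables to
fixed small arcs around $\mu_0$ and $\bar\mu_0$. After magnifying
these arcs by $1/\epsilon$, the same lemma allows us to use dominated
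convergence, uniformly in $u$ and $v$. Below, $\pm$ is a sign that
depends only on $x_0$; we determine it at the end.

\medskip\noindent\emph{The bulk.}
There are four pairs of arcs. We have $M\epsilon^2=1$ and
$|E(\bar\mu_0)|=|E(\mu_0)|$. The two mixed pairs contribute $o(1)$,
because $D(\mu_0,\bar\mu_0)=G(\mu_0)=0$.

For the pair $(\mu_0,\mu_0)$, put $\xi=\mu_0+\epsilon\zeta$,
$\omega=\mu_0+\epsilon\eta$ and $A=D(\mu_0,\mu_0)=z'(\mu_0)\neq0$. By
(\ref{eq:local}) its contribution tends to
\[
e^{i\pi(v-u)}\,\frac A{4\pi^2}\int e^{-A\zeta^2/2}\,d\zeta
\int e^{A\eta^2/2}\,d\eta=\pm\frac i{2\pi}\,e^{i\pi(v-u)}.
\]
Here the integrals are along lines through $0$ in the tangent
directions of $\Gamma$ and $\cC$. They converge by Lemma
\ref{le:gauss}, and their squares are $2\pi/A$ and $-2\pi/A$. Complex
conjugation reverses the orientation of both contours, so the pair
$(\bar\mu_0,\bar\mu_0)$ gives the conjugate constant and contributes
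$\mp\frac i{2\pi}e^{-i\pi(v-u)}$. Hence
\begin{equation}\label{eq:Ibulk}
(u-v)\cK_M(u,v)\longrightarrow\pm\frac{\sin\pi(u-v)}\pi .
\end{equation}

\medskip\noindent\emph{The edges.}
Put $\xi=\gamma_k+\epsilon\zeta$ and $\omega=\gamma_k+\epsilon\eta$.
By (\ref{eq:vertical}) the magnified arcs tend to the lines
$\re\zeta=-1$ and $\re\eta=1$. Taylor's formula gives
\[
D(\xi,\omega)=b_k\epsilon(\zeta+\eta)+O\big(\epsilon^2(|\zeta|^2+|\eta|^2)\big).
\]
So $M\epsilon^2D_N$ tends to $\zeta+\eta$, and on the arcs it is
bounded by $C(1+|\zeta|+|\eta|)$. We use (\ref{eq:local}) and the
standard representations
\[
\Ai(v)=\frac1{2\pi i}\int_{-1+i\mathbb R}e^{v\zeta-\zeta^3/3}\,d\zeta,
\qquad
\Ai(u)=\frac1{2\pi i}\int_{1+i\mathbb R}e^{\eta^3/3-u\eta}\,d\eta .
\]
The factors $\zeta$ and $\eta$ act as $\partial_v$ and $-\partial_u$,
so
\begin{equation}\label{eq:Iedge}
(u-v)\cK_M(u,v)\longrightarrow\pm\big(\Ai(u)\Ai'(v)-\Ai'(u)\Ai(v)\big).
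\end{equation}

\medskip\noindent\emph{The diagonal and the sign.}
Every entire function $f$ satisfies
\begin{equation}\label{eq:max}
|f(u)|\le\max_{|w-u|\le2}|(w-v)f(w)| .
\end{equation}
This is trivial if $|u-v|\ge1$, and otherwise it follows from the
maximum principle on the disc $|w-u|\le2$. We may therefore divide
(\ref{eq:Ibulk}) and (\ref{eq:Iedge}) by $u-v$ without losing locally
uniform convergence. At $u=v=0$ the sine and Airy kernels equal $1$
and $\Ai'(0)^2>0$. Also $\cK_M(0,0)\ge0$, since $K(x_0,x_0)$ is a
one-point density. So the sign is $+$ in both cases. \qed

\subsection{Proof of Theorem \ref{thm:TW}}

Take $x_0=\lambda_4$, so that $\epsilon$ and $\delta$ are positive.
The point $\gamma_4$ is the rightmost point of $\Gamma$ and the
leftmost point of $\cC$. Hence $\re\zeta\le-1$ on all of $\Gamma_M$
and $\re\eta\ge1$ on all of $\cC_M$. Consequently, adding $u',v'\ge0$
to $u,v$ multiplies the modulus of the integrand in (\ref{eq:I}) by at
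most $e^{-u'-v'}$.

For $u,v$ in a compact set, the estimates above bound the right-hand
side of (\ref{eq:I}) uniformly in $M$, even with absolute values
inside the integrals. It follows that
$|(u-v)\cK_M(u,v)|\le Ce^{-\re u-v}$ whenever $\re u\ge\sigma-2$,
$|\im u|\le2$ and $v\ge\sigma$. By (\ref{eq:max}),
\[
|\cK_M(u,v)|\le Ce^{-u-v},\qquad u,v\ge\sigma .
\]
The inclusion-exclusion formula reads
\[
\mathbb P(y_1<\lambda_4+\delta\sigma)=\sum_{n\ge0}\frac{(-1)^n}{n!}
\int_{(\sigma,\infty)^n}\det[\cK_M(u_i,u_l)]_{i,l=1}^n\,du_1\cdots du_n .
\]
By Hadamard's inequality the determinant is at most
$C^nn^{n/2}e^{-2(u_1+\dots+u_n)}$ in modulus. By dominated convergence
the series tends to the Fredholm determinant of the Airy kernel on
$(\sigma,\infty)$. By \cite{TW}, this determinant equals the
right-hand side in Theorem \ref{thm:TW}. \qed

\begin{thebibliography}{99}

\bibitem{BBP} J. Baik, G. Ben Arous and S. P\'ech\'e. Phase transition
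of the largest eigenvalue for nonnull complex sample covariance
matrices. \emph{Ann. Probab.} 33 (2005), 1643--1697.

\bibitem{Bi} P. Biane. On the free convolution with a semi-circular
distribution. \emph{Indiana Univ. Math. J.} 46 (1997), 705--718.

\bibitem{BK} P. M. Bleher and A. B. J. Kuijlaars. Integral
representations for multiple Hermite and multiple Laguerre
polynomials. \emph{Ann. Inst. Fourier} 55 (2005), 2001--2014.

\bibitem{Bor} A. Borodin. Biorthogonal ensembles. \emph{Nuclear Phys.
B} 536 (1999), 704--732.

\bibitem{CP} M. Capitaine and S. P\'ech\'e. Fluctuations at the edges
of the spectrum of the full rank deformed GUE. \emph{Probab. Theory
Related Fields} 165 (2016), 117--161.

\bibitem{El} N. El Karoui. Tracy-Widom limit for the largest
eigenvalue of a large class of complex sample covariance matrices.
\emph{Ann. Probab.} 35 (2007), 663--714.

\bibitem{HHN} W. Hachem, A. Hardy and J. Najim. Large complex
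correlated Wishart matrices: fluctuations and asymptotic independence
at the edges. \emph{Ann. Probab.} 44 (2016), 2264--2348.

\bibitem{LW} V. Lysov and F. Wielonsky. Strong asymptotics for
multiple Laguerre polynomials. \emph{Constr. Approx.} 28 (2008),
61--111.

\bibitem{MP} V. A. Marchenko and L. A. Pastur. Distribution of
eigenvalues for some sets of random matrices. \emph{Math. USSR-Sb.} 1
(1967), 457--483.

\bibitem{Mo} M. Y. Mo. Universality in complex Wishart ensembles: the
2 cut case. arXiv:0809.3750 (2008).

\bibitem{Sh} T. Shcherbyna. On universality of bulk local regime of
the deformed Laguerre ensemble. arXiv:0911.2646 (2009).

\bibitem{S95} J. W. Silverstein. Strong convergence of the empirical
distribution of eigenvalues of large dimensional random matrices.
\emph{J. Multivariate Anal.} 55 (1995), 331--339.

\bibitem{SC} J. W. Silverstein and S.-I. Choi. Analysis of the
limiting spectral distribution of large dimensional random matrices.
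\emph{J. Multivariate Anal.} 54 (1995), 295--309.

\bibitem{TW} C. A. Tracy and H. Widom. Level-spacing distributions and
the Airy kernel. \emph{Comm. Math. Phys.} 159 (1994), 151--174.

\end{thebibliography}
\end{document}
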